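\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of upper bounds for the Frobenius traces of a generic abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cojocaru, Davis, Silverberg and Stange bounded the number of primes $p\le x$ at which an abelian variety over $\Q$, with Galois image open in $\GSp_{2g}(\hat\Z)$, has a prescribed Frobenius trace. We give a short proof of their theorem, both unconditionally and under GRH, from the classical effective Chebotarev estimates for finite extensions. It rests on the observation that, modulo the square of a prime, the matrices of a given trace form a union of cosets of large subgroups. No $\ell$-adic Lie theory and no information about conjugacy classes is needed, and for $g\ge2$ all the exponents improve.
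\end{abstract}

\maketitle

\section{Introduction}

An abelian variety $A/\Q$ attaches to each prime of good reduction an integer, the trace of Frobenius, and one would like to know how often this integer takes a given value $t$.

For an elliptic curve without complex multiplication, S.~Lang and H.~Trotter \cite{LaTr} predicted that the number $\pi_A(x,t)$ of such primes $p\le x$ is either bounded or asymptotic to a positive multiple of $\sqrt{x}/\log x$. The known upper bounds are much larger. The first were found by J-P.~Serre \cite{Se81}. Under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), M.R.~Murty, V.K.~Murty and N.~Saradha \cite{MuMuSa} showed that $\pi_A(x,t)\ll_A x^{4/5}(\log x)^{-1/5}$, and D.~Zywina \cite{Zy} sharpened the power of $\log x$. Unconditionally, J.~Thorner and A.~Zaman \cite{ThZa}, continuing work of D.~Wan and V.K.~Murty, obtained $\pi_A(x,t)\ll_A x(\log\log x)^2/(\log x)^2$. For $t=0$ the bound $x^{3/4}$ is known unconditionally \cite{El}.

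This paper concerns the corresponding bounds in arbitrary dimension. Throughout, $A/\Q$ is a principally polarized abelian variety, $g$ is its dimension, and $N_A$ is the product of its bad primes. The Galois action on the torsion of $A$ gives a representation
$$
\rho_A:\Gal(\overline\Q/\Q)\longrightarrow\GSp_{2g}(\hat\Z).
$$
For $p\nmid N_A$, write the characteristic polynomial of Frobenius at $p$ as $X^{2g}+a_{1,p}X^{2g-1}+\dots+p^g$. For $t\in\Z$ and $x\ge2$, put
$$
\pi_A(x,t):=\#\{p\le x: p\nmid N_A,\ a_{1,p}=t\}.
$$
Our aim is a simple proof of the following result of A.C.~Cojocaru, R.~Davis, A.~Silverberg and K.E.~Stange.

\begin{theorem}[{\cite[Theorem 1]{CDSS}}]\label{thm-cdss}
Suppose that $\im\rho_A$ is open in $\GSp_{2g}(\hat\Z)$, and set
$$
\alpha:=\frac1{2g^2+g+1},\qquad
\beta:=\begin{cases}\frac13& (g=1),\\[2pt] \frac1{2g^2-g+3}& (g\ge2),\end{cases}\qquad
\gamma:=\begin{cases}\frac12& (g=1),\\[2pt] \frac18& (g=2),\\[2pt] \frac1{2g^2-g+1}& (g\ge3).\end{cases}
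$$
Then, for all $t\in\Z$ and $\varepsilon>0$,
$$
\pi_A(x,t)\ll_{A,\varepsilon}\frac{x}{(\log x)^{1+\alpha-\varepsilon}}
\qquad\text{and, under GRH,}\qquad
\pi_A(x,t)\ll_{A,\varepsilon}x^{1-\frac\alpha2+\varepsilon}.
$$
In both bounds one may take $\beta$ instead of $\alpha$ when $t\ne\pm2g$, and $\gamma$ instead of $\alpha$ when $t=0$.
\end{theorem}

One argument will handle all these cases, and it gives more.

\begin{theorem}\label{thm-main}
Suppose that $\im\rho_A$ is open in $\GSp_{2g}(\hat\Z)$. For $t\in\Z$, set
\begin{equation}\label{def-D}
D:=\begin{cases}2g^2+g+1&\text{if } t\ne0,\\ 2g^2+g&\text{if } t=0,\end{cases}
\qquad\quad\theta:=\frac{2}{D+1}.
\end{equation}
Then, with implied constants independent of $t$:
\begin{enumerate}
\item[(i)] for every $\varepsilon>0$,
$$\pi_A(x,t)\ll_{A,\varepsilon}\frac{x}{(\log x)^{1+\theta-\varepsilon}};$$
\item[(ii)] if GRH holds,
$$\pi_A(x,t)\ll_A x^{1-\frac\theta2}(\log x)^{2\theta-1}.$$
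\end{enumerate}
\end{theorem}

The exponent $\theta$ equals that of Theorem \ref{thm-cdss} when $(g,t)=(1,0)$ and exceeds it otherwise. For abelian surfaces, for instance, $\frac1{11},\frac19,\frac18$ become $\frac16,\frac16,\frac2{11}$. The uniformity in $t$ yields a matching improvement of \cite[Corollary 2]{CDSS}.

\begin{corollary}\label{cor}
Suppose that $\im\rho_A$ is open in $\GSp_{2g}(\hat\Z)$. Let $\theta_1:=2/(2g^2+g+2)$ and $\varepsilon>0$. The primes with $|a_{1,p}|\ge(\log p)^{\theta_1-\varepsilon}$ have natural density one. Under GRH, so do the primes with $|a_{1,p}|\ge p^{\theta_1/2-\varepsilon}$.
\end{corollary}

The idea is to impose the condition $a_{1,p}=t$ modulo $\ell^2$, for one prime $\ell$ depending on $x$. Modulo $\ell^2$ we have
$$
(I+\ell X)(I+\ell Y)=I+\ell(X+Y),\qquad \tr\bigl(M(I+\ell X)\bigr)=\tr M+\ell\tr(MX).
$$
Hence the matrices that have the same trace as $M$ and agree with it modulo $\ell$ form a single coset of a group normalized by $M$. Such a coset is one Frobenius element in a cyclic extension, whose top field has degree at most $\ell^{D+1}$ over $\Q$. We therefore save a factor $\ell^2$ while working in fields of degree at most $\ell^{D+1}$, which explains the exponent $2/(D+1)$.

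\begin{remark}
The proof in \cite{CDSS} invokes Serre's Chebotarev theorems for $\ell$-adic Lie extensions \cite[Th\'eor\`emes 10 and 12]{Se81} and his theorem on the Minkowski dimension of $\ell$-adic analytic sets \cite[Th\'eor\`eme 8]{Se81}. It also needs lower bounds for the dimensions of symplectic conjugacy classes, proved by Serre in \cite[Appendix A]{CDSS}. We use none of these. Our only analytic input is the pair of estimates for finite extensions \cite{LaMoOd,LaOd} from which Serre's theory itself starts.

Under GRH, the power of $x$ in Theorem \ref{thm-main}(ii) is already known, with a better power of $\log x$. It is due to Cojocaru and T.~Wang \cite{CoWa}; see also \cite{KuKuWe} for $g=2$. Following \cite{MuMuSa}, they work in a Borel subgroup modulo $\ell$. This requires a study of that subgroup and a further use of GRH, to find primes $\ell$ modulo which many Frobenius polynomials split. Modulo $\ell^2$ no splitting condition arises, and the conditional and unconditional bounds have the same proof. For $g\ge2$, the exponent in Theorem \ref{thm-main}(i) appears to be new.
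\end{remark}

\begin{remark}
Several ingredients are borrowed. The reduction of the Chebotarev theorem to cyclic extensions is due to M.~Deuring \cite{De}, and Proposition \ref{prop-coset} is a form of the passage to subgroups and quotients in \cite[Proposition 8]{Se81}. Dividing by the scalars when $t=0$ is Serre's device. The closest antecedents of our argument are his Th\'eor\`eme 12, which gains from prime power moduli according to the size of the conjugacy classes, and \cite{MuMuSa}, which uses the constancy of the trace on cosets of the unipotent radical in a Borel subgroup. The linearization of the trace is the usual step in Hensel's lemma; it is used in \cite[Section 3]{Ts}, for example, to count symplectic matrices of trace zero. What we add is to apply the Chebotarev theorem to the cosets that this linearization produces.
\end{remark}

Section \ref{sec-gen} collects the standard facts we need and adapts the Chebotarev theorem to unions of cosets. Section \ref{sec-proof} proves the results above. The Erd\H{o}s--Kac theorem of \cite{CDSS} is a separate result and is not discussed here.

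\section{Generalities}\label{sec-gen}

\subsection{Basic notation}\label{sec-notation}

The letters $p$ and $\ell$ stand for primes, and $\li x:=\int_2^x du/\log u$. An implied constant without subscript is absolute. The absolute value of the discriminant of a number field $F$ is $d_F$.

With $J:=\left(\begin{smallmatrix}0&I_g\\-I_g&0\end{smallmatrix}\right)$ and $I:=I_{2g}$, we put
\begin{align*}
G(m)&:=\GSp_{2g}(\Z/m\Z)=\{M\in\GL_{2g}(\Z/m\Z): M^{\mathsf T}JM=\mu J\text{ for some unit }\mu\},\\
C(m,t)&:=\{M\in G(m):\tr M\equiv t \pmod m\}.
\end{align*}
We use three familiar properties of $G(m)$ when $m$ is a power of $\ell$. It maps onto $G(m')$ for each $m'\mid m$. It acts transitively on the vectors of $(\Z/m\Z)^{2g}$ that are nonzero modulo $\ell$, since each of them begins a symplectic basis. Finally, its quotient by the scalar matrices has order
\begin{equation}\label{order}
m^{2g^2+g}\prod_{i=1}^g(1-\ell^{-2i})\le m^{2g^2+g}.
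\end{equation}

\subsection{The Chebotarev Density Theorem}

For a finite Galois extension $F/K$ of number fields and a conjugation-stable set $C\subseteq\Gal(F/K)$, let $\pi_C(x,F/K)$ count the primes of $K$ of norm at most $x$ that are unramified in $F$ and have Frobenius in $C$. We need the following classical estimates only for cyclic extensions.

\begin{theorem}\label{thm-cheb}
Let $F/K$ be a cyclic extension of number fields, $s\in\Gal(F/K)$, and $x>10$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.4]{LaMoOd})} There is an absolute constant $c>0$ such that
$$[F:K]\,\pi_{\{s\}}(x,F/K)\ll\li x$$
whenever $F=\Q$ or $\log x\ge c\,(\log d_F)(\log\log d_F)(\log\log\log(e^{20}d_F))$.
\item[(ii)] \textup{(\cite{LaOd}, \cite[Th\'eor\`eme 4]{Se81})} Under GRH,
$$[F:K]\,\pi_{\{s\}}(x,F/K)\ll\li x+x^{1/2}\bigl(\log d_F+[F:\Q]\log x\bigr).$$
\end{enumerate}
\end{theorem}

Now let $L/\Q$ be a finite Galois extension with group $G$, and let $R$ be a positive integer divisible by all primes that ramify in $L$. Hensel's bound \cite[Proposition 5]{Se81} gives $\log d_L\le|G|\log(R|G|)$. For a subfield $F\subseteq L$ we have $d_F^{[L:F]}\mid d_L$, so
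\begin{equation}\label{disc}
\log d_F\le[F:\Q]\log(R|G|).
\end{equation}

\begin{proposition}\label{prop-coset}
With $L$, $G$, $R$ as above, let $C\subseteq G$ be stable under conjugation. Suppose that $C$ is a disjoint union of $r$ cosets $\sigma_iN_i$, where $N_i$ is a subgroup of index at most $n$ in $G$ that is normalized by $\sigma_i$. Let $x>10$.
\begin{enumerate}
\item[(i)] For each $\eta>0$ there is a constant $c_\eta$, depending only on $\eta$, such that
$$\pi_C(x,L/\Q)\ll\frac{|C|}{|G|}\li x\qquad\text{if}\quad \log x\ge c_\eta\bigl(n\log(R|G|)\bigr)^{1+\eta}.$$
\item[(ii)] Under GRH,
$$\pi_C(x,L/\Q)\ll\frac{|C|}{|G|}\li x+r\,x^{1/2}\log(R|G|x).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $H_i:=\langle\sigma_i\rangle N_i$, $K_i:=L^{H_i}$ and $F_i:=L^{N_i}$. The extension $F_i/K_i$ is cyclic, with group $H_i/N_i$ generated by $s_i:=\sigma_iN_i$. We claim that
\begin{equation}\label{transfer}
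|G|\,\pi_C(x,L/\Q)\le\sum_{i=1}^r|H_i|\,\pi_{\{s_i\}}(x,F_i/K_i).
\end{equation}

For each prime $p$ counted on the left, fix a prime $\fP_p$ of $L$ above it. The left side is the number of pairs $(p,\tau)$ with $\tau\in G$. For each pair, the Frobenius of $\tau\fP_p$ lies in one of the cosets $\sigma_iN_i$. The decomposition group of $\tau\fP_p$ is then contained in $H_i$. Hence the prime $\fp$ of $K_i$ below $\tau\fP_p$ has norm $p$, and its Frobenius in $F_i/K_i$ is $s_i$.

If $(p,\tau')$ leads to the same $i$ and $\fp$, then $\tau'\fP_p=h\tau\fP_p$ for some $h\in H_i$. Thus $h^{-1}\tau'\tau^{-1}$ is in the decomposition group of $\tau\fP_p$, and so $\tau'\in H_i\tau$. Each $(i,\fp)$ therefore comes from at most $|H_i|$ pairs, which proves \eqref{transfer}.

We have $|H_i|=|N_i|\,[F_i:K_i]$ and $[F_i:\Q]=|G|/|N_i|\le n$. By Theorem \ref{thm-cheb} and \eqref{disc}, the $i$-th term of \eqref{transfer} is $\ll|N_i|\li x$ in the range of (i), and is $\ll|N_i|\li x+|G|\,x^{1/2}\log(R|G|x)$ under GRH. Since $\sum_i|N_i|=|C|$, both assertions follow.
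\end{proof}

\subsection{Abelian varieties}\label{sec-av}

Let $\bar\rho_{A,m}$ be the reduction of $\rho_A$ modulo $m$. It embeds $\Gal(\Q(A[m])/\Q)$ in $G(m)$. Every prime $p\nmid mN_A$ is unramified in $\Q(A[m])$ and satisfies
\begin{equation}\label{trace}
\tr\bar\rho_{A,m}(\Frob_p)\equiv-a_{1,p}\pmod m.
\end{equation}
An open subgroup of $\GSp_{2g}(\hat\Z)=\prod_\ell\GSp_{2g}(\Z_\ell)$ contains all but finitely many of the factors. So, if $\im\rho_A$ is open, then $\Gal(\Q(A[\ell^2])/\Q)=G(\ell^2)$ for every prime $\ell$ that is large enough in terms of $A$.

\section{Proof of Theorems \ref{thm-cdss} and \ref{thm-main}}\label{sec-proof}

To apply Proposition \ref{prop-coset} to $C(\ell^2,t)$, we bound its density and then split it into cosets.

\begin{lemma}\label{lem-density}
If $m=\ell^k$ and $t\in\Z$, then $|C(m,t)|/|G(m)|\le(k+1)/m$.
\end{lemma}

\begin{proof}
For $a\in\Z/m\Z$, let $T_a\in G(m)$ be the transvection obtained from $I$ by placing $a$ in position $(1,g+1)$. Then $\tr(MT_a)=\tr M+aM_{g+1,1}$. For a given $M$, at most $\gcd(M_{g+1,1},m)$ values of $a$ make this equal to $t$. Counting the pairs $(M,a)$ with $MT_a\in C(m,t)$ gives
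$$
m\,|C(m,t)|\le\sum_{j=0}^k\ell^j\,\#\{M\in G(m):\ell^j\mid M_{g+1,1}\}.
$$
By transitivity, the first column of $M$ is uniformly distributed over the vectors that are nonzero modulo $\ell$. So, for $1\le j\le k$, the proportion of $M$ with $\ell^j\mid M_{g+1,1}$ is $\ell^{-j}(1-\ell^{1-2g})/(1-\ell^{-2g})\le\ell^{-j}$. Each of the $k+1$ terms is thus at most $|G(m)|$.
\end{proof}

\begin{lemma}\label{lem-coset}
Let $t\in\Z$ and let $D$ be as in \eqref{def-D}. Then $C(\ell^2,t)$ is a disjoint union of at most $2\ell^{D-1}$ cosets $MN_M$, where $N_M$ is a subgroup of index at most $\ell^{D+1}$ in $G(\ell^2)$ that is normalized by $M$.
\end{lemma}

\begin{proof}
Write $G:=G(\ell^2)$ and $C:=C(\ell^2,t)$. Let $\Lambda:=\{1\}$ if $t\ne0$, and $\Lambda:=(\Z/\ell^2\Z)^\times$ if $t=0$, so that $\lambda t=t$ for all $\lambda\in\Lambda$. Let $W$ be the normal subgroup formed by the elements of $G$ of the shape
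$$
U=\lambda(I+\ell X),\qquad\lambda\in\Lambda,\quad X\text{ a matrix modulo }\ell.
$$
The quotient $G/W$ is $G(\ell)$ if $t\neq0$, and is $G(\ell)$ modulo scalars if $t=0$. By \eqref{order}, $[G:W]\le\ell^D$.

Given $M\in C$, define
$$
\psi:W\longrightarrow\Z/\ell\Z,\qquad\psi(U):=\tr(MX).
$$
This is well defined: for $t\ne0$ the element $U$ determines $X$, while for $t=0$ it determines $X$ up to adding a scalar matrix, and $\tr M=0$. Multiplying elements of $W$ adds their matrices $X$, so $\psi$ is a homomorphism. Also $\psi(MUM^{-1})=\tr(M^2XM^{-1})=\psi(U)$. Hence $N_M:=\Ker\psi$ is normalized by $M$ and has index at most $\ell^{D+1}$ in $G$.

For $U\in W$ as above,
\begin{equation}\label{linear}
\tr(MU)\equiv t+\lambda\ell\,\psi(U)\pmod{\ell^2}.
\end{equation}
Therefore $C\cap MW=MN_M$. Choosing one $M\in C$ in each coset of $W$ that meets $C$ gives the required partition. By \eqref{linear}, these cosets of $W$ consist of matrices with trace $t$ modulo $\ell$. By Lemma \ref{lem-density} with $k=1$, such matrices make up a proportion at most $2/\ell$ of $G$. The number of cosets is thus at most $(2/\ell)[G:W]\le2\ell^{D-1}$.
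\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $x$ is large in terms of $A$ and, for (i), of $\varepsilon$. Let $y=y(x)\to\infty$ be a parameter chosen below, and use Bertrand's postulate to pick a prime $\ell\in[y,2y]$. By Section \ref{sec-av}, the field $L:=\Q(A[\ell^2])$ has Galois group $G:=G(\ell^2)$ and is unramified away from $R:=\ell N_A$. With $C:=C(\ell^2,-t)$, the congruence \eqref{trace} gives
$$
\pi_A(x,t)\le1+\pi_C(x,L/\Q).
$$
By Lemmas \ref{lem-density} and \ref{lem-coset}, Proposition \ref{prop-coset} applies with
$$
\frac{|C|}{|G|}\le\frac3{\ell^2},\qquad r\le2\ell^{D-1},\qquad n=\ell^{D+1},\qquad\log(R|G|)\ll_A\log\ell.
$$

(i) We may assume that $\varepsilon<\theta$. Put $\eta:=\varepsilon/\theta$ and define $y$ by $y^{D+1}=(\log x)^{1-\eta}$. Then
$$
\bigl(n\log(R|G|)\bigr)^{1+\eta}\ll_A(\log x)^{1-\eta^2}(\log\log x)^2,
$$
so $x$ lies in the range of Proposition \ref{prop-coset}(i). As $y^2=(\log x)^{\theta-\varepsilon}$, we obtain
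$$
\pi_A(x,t)\ll\frac{x}{y^2\log x}=\frac{x}{(\log x)^{1+\theta-\varepsilon}}.
$$

(ii) Define $y$ by $y^{D+1}=x^{1/2}/(\log x)^2$. Proposition \ref{prop-coset}(ii) gives
\[
\pi_A(x,t)\ll_A\frac{x}{y^2\log x}+y^{D-1}x^{1/2}\log x=2\,x^{1-\frac\theta2}(\log x)^{2\theta-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cdss}]
It suffices to compare exponents. For every $t$ we have $\theta\ge2/(2g^2+g+2)>\alpha$. We also have $\theta>\beta$: for $g=1$ because $\frac25>\frac13$, and for $g\ge2$ because
$$2(2g^2-g+3)-(2g^2+g+2)=2g^2-3g+4>0.$$
If $t=0$, then $\theta=2/(2g^2+g+1)$. This equals $\gamma$ for $g=1$, and it is $\frac2{11}>\frac18$ for $g=2$. For $g\ge3$ it exceeds $\gamma$ because $2(2g^2-g+1)-(2g^2+g+1)=(2g-1)(g-1)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\varepsilon<\theta_1/2$. Recall that $\theta\ge\theta_1$ for every $t$. Apply Theorem \ref{thm-main}(i) with $\varepsilon/2$ and sum over $|t|\le(\log x)^{\theta_1-\varepsilon}$. This shows that the first inequality fails for $O_{A,\varepsilon}\bigl(x/(\log x)^{1+\varepsilon/2}\bigr)$ primes $p\le x$. Under GRH, summing Theorem \ref{thm-main}(ii) over $|t|\le x^{\theta_1/2-\varepsilon}$ shows that the second fails for $O_A(x^{1-\varepsilon})$ primes $p\le x$. Both quantities are $o(x/\log x)$.
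\end{proof}

\begin{remark}
In \cite[Section 3]{CDSS} the bounds are derived assuming only that the $\ell$-adic image is open in $\GSp_{2g}(\Z_\ell)$ for one prime $\ell$. Our argument also works under this assumption. Let $e$ be the index of that image, let $q=\ell^k\in[y,\ell y]$, and take $L:=\Q(A[q^2])$. Its Galois group $G$ has index at most $e$ in $G(q^2)$. Put $C:=G\cap C(q^2,-t)$. The proof of Lemma \ref{lem-coset}, read in $G$ with $q$ in place of $\ell$, together with Lemma \ref{lem-density}, gives
$$
\frac{|C|}{|G|}\le\frac{e(2k+1)}{q^2},\qquad r\le e(k+1)q^{D-1},\qquad n=q^{D+1}.
$$
The extra factor $k\ll\log y$ is absorbed by $\varepsilon$ in Theorem \ref{thm-main}(i), and costs a factor $\log x$ in (ii). The implied constants now depend on $\ell$ too.
\end{remark}

\begin{remark}
The power of $\log x$ in \cite[Theorem 1]{CoWa} can be recovered as well. Under GRH, Zywina's smoothed estimate \cite[Theorem 2.3]{Zy} and \eqref{disc} give, in the notation of Proposition \ref{prop-coset},
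$$
\pi_{\{s_i\}}(x,F_i/K_i)\ll\frac{\li x}{[F_i:K_i]}+[K_i:\Q]\,\frac{x^{1/2}}{\log x}\log(2R|G|).
$$
Inserting this in \eqref{transfer} and choosing $y^{D+1}=x^{1/2}/\log x$ yields $\pi_A(x,t)\ll_A x^{1-\theta/2}(\log x)^{\theta-1}$.
\end{remark}

\end{document}
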